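\documentclass[11pt]{article}
\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\deg}{\widetilde{\operatorname{deg}}}

\newcommand{\BB}{\mathbb}
\newcommand{\pf}{\noindent {\it Proof. }}
\newcommand{\qed}{\nopagebreak $\qquad$ $\square$ \vskip5pt}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sign}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Pl}{\operatorname{Pl}}
\newcommand{\HC}{\BB H_{\BB C}}
\newcommand{\HR}{\BB H_{\BB R}}
\newcommand{\tl}{t^l_{n\,\underline{m}}}

\begin{document}

\title{\bf Separation of the Series and the Plancherel Measure of
$SL(2,\BB R)$ via a Neumann Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Frenkel and Libine showed that the Poisson and Cauchy-Fueter integrals over
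the split quaternions separate the series of representations of $SL(2,\BB R)$,
and that the jump of the Poisson integral acts on the continuous series by the
inverse of the Plancherel density. We give a short proof.
The jump is an integral over a level set of the trace.
As a function of the level it solves a constant coefficient differential
equation, and the Plancherel density comes from a Neumann problem for this
equation on $[0,\pi]$.
The discrete series projectors follow from Stokes' theorem in the plane, and
one first order operator turns the Poisson formulas into the Cauchy-Fueter
formulas. We use no special function identities, orthogonality relations or
characters, and we do not assume the Plancherel theorem.
\end{abstract}

\section{Introduction}

In 1977 Gelfand and Gindikin \cite{GG} posed the problem of describing
explicitly the pieces into which the series of representations split the
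functions on a semisimple group.
For $SL(2,\BB R)$ there are three pieces: the holomorphic discrete,
antiholomorphic discrete and continuous series.
Solutions of various kinds can be found in \cite{GG, Gi, Mo, Ne}.
Frenkel and Libine \cite{FL} found one in quaternionic analysis.
They view $G=SU(1,1) \simeq SL(2,\BB R)$ as the hyperboloid $N(X)=1$ in the
split quaternions $\HR$, where $N$ is the determinant, and integrate over it
against the Poisson kernel $1/N(X-W)$ or the Cauchy-Fueter kernel.
When $W$ lies in one of the two Ol'shanskii semigroups, these integrals single
out one of the two discrete series.
When $W$ is real the kernel is singular, and its jump singles out the
continuous series. For a matrix coefficient $t$ of the continuous series with
parameter $l=-\frac12+i\lambda$, and $W \in G$, the formula reads
\begin{equation}  \label{intro}
\frac i{2\pi^2} \int_G \biggl( \frac1{N(X-W)+i0} - \frac1{N(X-W)-i0} \biggr)
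t(X) \,dX = \frac{t(W)}{\mu(\lambda)},
\end{equation}
where $\mu(\lambda)$, equal to $\lambda\tanh(\pi\lambda)$ for even $t$ and to
$\lambda\coth(\pi\lambda)$ for odd $t$, is the Plancherel density.

The general form of (\ref{intro}) is Theorem 94 of \cite{FL}.
Its proof passes to the Minkowski space by a Cayley transform, constructs a
projector there from addition theorems for Legendre functions, evaluates
several hypergeometric integrals, and ends with a uniqueness theorem of
Strichartz \cite{St}.
In \cite{FL2} the same authors ask for a simpler proof, and deduce a somewhat
weaker statement from the work of Kobayashi and Mano \cite{KM} on the minimal
representation of $O(3,3)$.

We prove the full statement (Theorem \ref{main}) without leaving $G$.
After a translation, the jump of the kernel is a delta function of the trace,
so we need the integral $M(u)$ of our function over $\{\tr X=2u\}$.
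Averaging over a circle turns $M(u)$ into an integral along a vertical line
in the plane, with the unit disc removed.
For $u=\cos\theta$ the disc cuts a chord of length $2\sin\theta$ out of the
line, and this gives the $\theta$-derivatives of $M$ at $0$ and $\pi$.
The Casimir operator gives $d^2M/d\theta^2=4\lambda^2M$.
Solving this Neumann problem produces the factor
$$
\frac{\cosh(2\pi\lambda) \pm 1}{\lambda\sinh(2\pi\lambda)}
= \frac1{\mu(\lambda)}.
$$

The function $M$ is classical. Up to normalization it is the sum of the orbital
integrals with a given trace, and Lemma \ref{ode} below is a form of
Harish-Chandra's differential equation, jump relation and limit formula
(\cite{HC1}, \cite[Chapter 6]{Va}).
The same averaging is used on general hyperboloids by Faraut \cite{Fa},
following M\'eth\'ee and Tengstrand.
One could also evaluate $M$ from the Fourier transforms of orbital integrals
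\cite{SW} and the Plancherel theorem, but that takes the density as known.
What we add is the reduction of (\ref{intro}) to $M$ and its direct evaluation
by the Neumann problem.
The same plane picture gives the formulas for the discrete series projectors
\cite[Theorems 47 and 49]{FL} without expanding the kernel.
Two devices in that part are taken from \cite{FL}: reducing to an extreme
weight vector by equivariance, and differentiating a Poisson formula to get a
Cauchy-Fueter formula.
The results of \cite{FL} on the Minkowski space and the conformal group are
neither used nor reproved.

Section 2 fixes notation. Section 3 contains the whole proof of
(\ref{intro}). Section 4, which is independent of it, treats the discrete
series projectors. Section 5 carries both results over to regular functions.

\section{Split Quaternions and the Group $SU(1,1)$}

\subsection{The Spaces $\HC$ and $\HR$}

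Let $\HC$ be the algebra of complex $2\times2$ matrices $Z=(z_{ij})$.
Write $N(Z)=\det Z$, and let $Z^+$ be the adjugate matrix, so that $Z^+Z=N(Z)$.
The split quaternions $\HR$ are the matrices
$$
X=\begin{pmatrix} a & b \\ \bar b & \bar a \end{pmatrix},
\qquad a=u+iv, \quad b=|b|e^{i\beta},
$$
with Euclidean norm $\|X\|^2=|a|^2+|b|^2$.
Let $\HR^+$ and $H_R$ be the subsets of $\HR$ where $N>0$ and $N=R^2$
respectively; then $G=H_1$.
On $H_R$ we use the measure $dX=dS/\|X\|$, where $dS$ is the Euclidean surface
measure. It is $2\delta(N-R^2)$ times the Lebesgue measure of $\HR$.
Hence it is invariant under left and right translations by $G$, and on $G$
$$
dX = du\,dv\,d\beta, \qquad |a| \ge 1, \quad 0 \le \beta < 2\pi.
$$

Put $\partial_{ij}=\partial/\partial z_{ij}$ and
$\deg = 1+\sum z_{ij}\partial_{ij}$. A function is {\em harmonic} if it is
annihilated by
$$
\square = 4(\partial_{11}\partial_{22}-\partial_{12}\partial_{21})
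= \partial_u^2+\partial_v^2-4\partial_b\partial_{\bar b}.
$$
The usual polar form of this operator is
\begin{equation}  \label{polar}
N \cdot \square = \deg^2 - \Omega,
\end{equation}
where $\Omega$ is the Casimir operator of $G$, acting through left translations
and shifted by a constant so that $\Omega 1=1$.
This holds for smooth functions on $\HR$ and for holomorphic functions on open
subsets of $\HC$. On $G$ the operator $\Omega$ is bi-invariant and formally
symmetric.

\subsection{The Schwartz Space and the Matrix Coefficients}

The Schwartz space ${\cal S}(G)$ consists of the smooth functions $\phi$ for
which all the seminorms
$$
\sup_G |D\phi| \cdot |a| \cdot \log^j(2|a|), \qquad j=0,1,2,\dots,
$$
are finite, $D$ being any product of left- and right-invariant vector fields.
The matrix coefficients are the functions on $\HR^+$
\begin{equation}  \label{t}
\tl(Z) = \frac1{2\pi i} \oint_{|\xi|=1}
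(\xi z_{11}+z_{21})^{l-m} (z_{12}+\xi^{-1}z_{22})^{l+m} \xi^{m+n}
\,\frac{d\xi}{\xi},
\end{equation}
where $m,n$ are both in $\BB Z$ or both in $\BB Z+\frac12$.
The two bases are conjugate numbers $\zeta$, $\bar\zeta$, and
$\zeta^{l-m}\bar\zeta^{l+m}$ means $|\zeta|^{2l}(\bar\zeta/|\zeta|)^{2m}$.
The integrand is harmonic and homogeneous of degree $2l$.
From this and (\ref{polar}),
\begin{equation}  \label{eigen}
\deg\,\tl=(2l+1)\tl, \qquad \Omega\,\tl=(2l+1)^2\tl, \qquad
\tl(-X)=(-1)^{2m}\tl(X).
\end{equation}

The {\em discrete series functions} are $\tl$ and $N^{-2l-1}\tl$ with
$l=-1,-\frac32,-2,\dots$ and $m,n \in \BB Z+l$, where either $m,n \ge -l$
(the holomorphic series) or $m,n \le l$ (the antiholomorphic series).
For the continuous series, $l=-\frac12+i\lambda$, we use the {\em wave packets}
of \cite[Remark 93]{FL}:
$$
\phi_\eta = \int \eta(\lambda) \,t^{-\frac12+i\lambda}_{n\,\underline{m}}
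\,d\lambda, \qquad \eta \in {\cal C}^\infty_c(\BB R\setminus\{0\}).
$$
As there, a formula for the continuous series means the identity obtained
by integrating it against any such $\eta$.
The {\em component} of a series is the closed span in ${\cal S}(G)$ of its
discrete series functions or wave packets.

We take for granted the standard facts that underlie this setting
(\cite[Chapter 8]{Va}, \cite{HC2}): ${\cal C}^\infty_c(G)$ is dense in
${\cal S}(G)$, translations act smoothly on ${\cal S}(G)$, and the discrete
series functions and the wave packets restrict to elements of ${\cal S}(G)$.
By the closed graph theorem, $\eta \mapsto \phi_\eta$ is then continuous
into ${\cal S}(G)$.

We transfer all these notions to $H_R$ by dilation.
The space ${\cal H}(\HR^+)$ of harmonic Schwartz functions in \cite{FL}
restricts continuously to ${\cal S}(H_R)$, and our integrals see only this
restriction. Each integral over $H_R$ below, evaluated at $W$, equals the
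corresponding integral of $\phi(R\,\cdot)$ over $G$, evaluated at $W/R$
and with $\epsilon$ rescaled. So {\em in all proofs we take $R=1$}.

\section{Regularized Poisson Integrals and the Plancherel Measure}

\subsection{Integrals over the Level Sets of the Trace}

For $\phi \in {\cal S}(G)$ and $|a| \ge 1$, let $h(a)$ be the mean of $\phi$
over $\beta$. Put
$$
M_\phi(u) = \int_{u^2+v^2 \ge 1} h(u+iv) \,dv,
$$
so that
\begin{equation}  \label{push}
\int_G \phi(X)\,k(u) \,dX = 2\pi \int_{\BB R} M_\phi(u)\,k(u) \,du.
\end{equation}

Clearly $h(\pm1)=\phi(\pm1)$. Since $(\arg a, b)$ are smooth coordinates on
$G$, the mean $h$ is a smooth function of $(\arg a,|b|)$, even in $|b|$.
It is therefore ${\cal C}^1$ in $\arg a$ and $|b|^2=|a|^2-1$, that is,
${\cal C}^1$ on $|a| \ge 1$ up to the boundary.
Write $X=k_1 \exp\bigl(\begin{smallmatrix} 0&\tau\\ \tau&0
\end{smallmatrix}\bigr) k_2$ with $k_1,k_2 \in G$ diagonal, so $|a|=\cosh\tau$.
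The derivatives in $\tau$ and $\arg a$ are combinations of invariant vector
fields with bounded coefficients. Hence
\begin{equation}  \label{bound}
|h| + |a| \cdot |\nabla h| \le \frac{C(\phi)}{|a|\log^3(2|a|)},
\qquad \text{and so} \qquad
|M_\phi(u)| \le \frac{C(\phi)}{\log^2(2+|u|)}.
\end{equation}
Here and below $C(\phi)$ denotes a continuous seminorm on ${\cal S}(G)$.
The second bound holds for $M_{|\phi|}$ too, so (\ref{push}) converges
absolutely whenever $k(u)=O(1/(1+|u|))$.

\begin{lem}  \label{ode}
The functions $A_\phi(\theta)=M_\phi(\cos\theta)$ on $[0,\pi]$ and
$B_\phi(s)=M_\phi(\cosh s)$ on $\BB R$ are of class ${\cal C}^2$.
They and their first derivatives are bounded by $C(\phi)$, and
\begin{gather}
A_\phi'(0)=-2\phi(1), \qquad A_\phi'(\pi)=2\phi(-1), \qquad
B_\phi(0)=A_\phi(0), \qquad B_\phi'(0)=0,  \label{bc} \\
A_\phi''=-A_{\Omega\phi}, \qquad B_\phi''=B_{\Omega\phi}.  \label{de}
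\end{gather}
\end{lem}

\pf
By definition,
$$
A_\phi(\theta) = \sum_{\pm} \int_0^\infty
h\bigl(\cos\theta \pm i(\sin\theta+y)\bigr) \,dy, \qquad
B_\phi(s) = \int_{\BB R} h(\cosh s+iv) \,dv.
$$
By (\ref{bound}) we may differentiate once under the integral signs, and the
asserted bounds hold. At $\theta=0$ the $\theta$-derivative of each integrand
equals its $y$-derivative, and at $\theta=\pi$ it equals minus the
$y$-derivative. This gives $A_\phi'(0)=-2h(1)$ and $A_\phi'(\pi)=2h(-1)$.
The function $B_\phi$ is even and $B_\phi(0)=M_\phi(1)$. This proves (\ref{bc}).

Let $k \in {\cal C}_c^\infty(\BB R)$, and regard $k(u)$ as a function on $\HR$.
By (\ref{polar}), on $G$ we have $\Omega k=(u\partial_u+1)^2k-\partial_u^2k$.
The identity $\int_G \Omega\phi \cdot k\,dX=\int_G \phi \cdot \Omega k\,dX$
holds for compactly supported $\phi$, and so for all $\phi \in {\cal S}(G)$
by (\ref{bound}) and density. By (\ref{push}) it says that
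$$
M_{\Omega\phi} = \bigl((u\partial_u)^2-\partial_u^2\bigr)M_\phi
= (u^2-1)M_\phi''+uM_\phi'
$$
as distributions. Substituting $u=\cos\theta$ and $u=\cosh s$ gives (\ref{de})
for $0<\theta<\pi$ and $s \ne 0$.
Since $A_\phi$, $B_\phi$ are ${\cal C}^1$ and the right hand sides are
continuous, (\ref{de}) holds everywhere in the ordinary sense.
\qed

\subsection{The Jump of the Poisson Integral}

For $\phi \in {\cal S}(H_R)$, $W \in \HR^+$ and $\epsilon>0$, let
$$
(\Pl^\epsilon_R \phi)(W) = \frac1{\pi^2} \int_{H_R}
\biggl( \frac1{N(X-W)+i\epsilon} - \frac1{N(X-W)-i\epsilon} \biggr)
\phi(X) \,dX.
$$
The following is the main result.

\begin{thm}  \label{main}
For all $R>0$ and $W \in \HR^+$, the limit
$(\Pl_R\phi)(W)=\lim_{\epsilon\to0^+}(\Pl_R^\epsilon\phi)(W)$ exists and is
continuous in $\phi \in {\cal S}(H_R)$.
The operator $\Pl_R$ is zero on both discrete series components.
For $l=-\frac12+i\lambda$,
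$$
(\Pl_R \tl)(W) = \frac1{i\mu(\lambda)}
\biggl( 1+\Bigl(\frac{R^2}{N(W)}\Bigr)^{2l+1} \biggr) \tl(W),
$$
where $\mu(\lambda)=\lambda\tanh(\pi\lambda)$ if $m,n \in \BB Z$, and
$\mu(\lambda)=\lambda\coth(\pi\lambda)$ if $m,n \in \BB Z+\frac12$.
\end{thm}

\pf
Write $W=e^sg$ with $s \in \BB R$, $g \in G$, and put $\psi(X)=\phi(gX)$.
For $X \in G$,
$$
N(gX-W)=N(X-e^s)=2e^s(\cosh s-u).
$$
So (\ref{push}) gives
\begin{equation}  \label{smoothing}
(\Pl_1^\epsilon\phi)(e^sg) = -2ie^{-s}(p_y * M_\psi)(\cosh s), \qquad
p_y(x)=\frac{y}{\pi(x^2+y^2)}, \quad y=\frac{\epsilon}{2e^s}.
\end{equation}
The kernel $p_y$ is an approximate identity, and $M_\psi$ is bounded, and
continuous on $(-1,\infty)$ by Lemma \ref{ode}. Hence
\begin{equation}  \label{limit}
(\Pl_1\phi)(e^sg) = -2ie^{-s}B_\psi(s),
\end{equation}
which is continuous in $\phi$.

If $\phi$ is a discrete series function, then $\Omega\psi=(2l+1)^2\psi$ with
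$2l+1$ real and non-zero. By Lemma \ref{ode},
$B_\psi(s)=B_\psi(0)\cosh((2l+1)s)$. But $B_\psi$ is bounded, so $B_\psi=0$.

Now let $\phi=\phi_\eta$, with $m$, $n$ and $g$ fixed.
As functionals of $\eta$, the numbers $A_\psi(\theta)$ and $B_\psi(s)$ are
distributions $A(\theta)$ and $B(s)$ in the variable $\lambda \ne 0$.
Put $\rho=2\lambda$ and $t=\tl(g)$, a smooth function of $\lambda$.
By (\ref{eigen}), $\Omega$ multiplies $\eta$ by $-\rho^2$, so Lemma \ref{ode}
becomes
\begin{align*}
A''&=\rho^2A, & A'(0)&=-2t, & A'(\pi)&=2(-1)^{2m}t, \\
B''&=-\rho^2B, & B(0)&=A(0), & B'(0)&=0.
\end{align*}
These equations are solved as for functions. Indeed, the bounds in Lemma
\ref{ode} justify the product rule, which shows that
$e^{\mp\rho\theta}(A'\pm\rho A)$ and $e^{\mp i\rho s}(B'\pm i\rho B)$
are constant. Thus $B(s)=A(0)\cos(\rho s)$ and
$$
A'(\pi)=\rho\sinh(\pi\rho)\,A(0)+\cosh(\pi\rho)\,A'(0).
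$$
Inserting the boundary values, we find
$$
A(0) = \frac{\cosh(2\pi\lambda)+(-1)^{2m}}{\lambda\sinh(2\pi\lambda)}\,t
= \frac t{\mu(\lambda)}.
$$
Finally, $2e^{-s}\cos(2\lambda s)\,t=\bigl(1+N(W)^{-2l-1}\bigr)\tl(W)$ by
homogeneity, and (\ref{limit}) gives the formula.
\qed

\begin{rem}
{\em
This is Theorem 94 of \cite{FL}, with one slip corrected.
There $2l+1=2i\im l$ is written as $2\im l$, so the factor $1/i$ is absent
and $R^{4i\im l}$ appears as $R^{4\im l}$.
The factor is needed because the kernel is purely imaginary, while
$t^l_{0\,\underline{0}}$ is real on $G$.

Theorem 92 of \cite{FL} concerns $I_R^+-I_R^-=\frac12\Pl_R\circ\,\deg$.
For this operator $1/(i\mu(\lambda))$ is replaced by $\lambda/\mu(\lambda)$,
which is $\coth(\pi\lambda)$ or $\tanh(\pi\lambda)$, as stated there.
The terms with $+i\epsilon$ and $-i\epsilon$ also converge separately.
They are Cauchy integrals of $M_\psi$, which decays as in (\ref{bound}) and,
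by Lemma \ref{ode}, is locally H\"older of exponent $\frac12$ on $(-1,\infty)$.
}
\end{rem}

\section{The Discrete Series Projectors}

\subsection{The Kernel on the Ol'shanskii Semigroups}

The open Ol'shanskii semigroups (see \cite{KO}) are the connected open subsets
of $\HC$
\begin{align*}
\Gamma^- &= G \cdot \{\diag(w_1,w_2);\: |w_1|>1>|w_2|>0\} \cdot G, \\
\Gamma^+ &= G \cdot \{\diag(w_1,w_2);\: |w_2|>1>|w_1|>0\} \cdot G.
\end{align*}
Both are stable under multiplication by $e^{i\theta}$.
Since $|a|>|b|$ on $G$, the entry $z_{11}$ has no zeros on $\Gamma^-$.
Conjugation by $\bigl(\begin{smallmatrix} 0&1\\1&0 \end{smallmatrix}\bigr)$
preserves $G$, $N$ and $dX$. It interchanges the two semigroups, and also the
two discrete series.

For $W=\diag(w_1,w_2) \in \Gamma^\mp$ and $X \in G$, the denominator $N(X-W)$
equals
$$
Q(a)=1+w_1w_2-w_2a-w_1\bar a.
$$
On the unit circle $Q=(1-w_2a)(1-w_1/a)$, which has winding number $\mp1$.
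As $|w_1| \ne |w_2|$, the map $Q$ is a real affine bijection of the plane,
and so its only zero lies in the open unit disc.
Therefore $|N(X-W)| \ge c\|X\|$ on $G$ for some $c>0$.
Such a bound survives translations of $W$ by $G$ and small perturbations of $W$,
so it holds locally uniformly on $\Gamma^\mp$. Consequently
$$
(P_R\phi)(W) = -\frac1{2\pi^2} \int_{H_R} \frac{\phi(X)}{N(X-W)} \,dX,
\qquad W \in R\cdot\Gamma^\mp,
$$
converges absolutely, is continuous in $\phi \in {\cal S}(H_R)$, and is
holomorphic and harmonic in $W$.

\subsection{The Poisson Integral}

\begin{thm}  \label{discrete}
On $R\cdot\Gamma^-$, the function $P_R\phi$ vanishes if $\phi$ lies in the
continuous or the antiholomorphic component.
If $\phi$ is a holomorphic discrete series function and $\deg\,\phi=\nu\phi$,
then
$$
(P_R\phi)(W) = \frac1{|\nu|}
\biggl( 1+\Bigl(\frac{R^2}{N(W)}\Bigr)^{\nu} \biggr) \phi(W).
$$
The same holds on $R\cdot\Gamma^+$ with the two discrete series interchanged.
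\end{thm}

The operators $\operatorname{S}_R^\mp$ of \cite[Theorem 47]{FL} are
$P_R\circ\deg$, and their formulas follow on multiplying by $\nu$.
\vskip5pt

\pf
The function $P_1\phi$ is harmonic and $P_1$ commutes with translations, so
(\ref{polar}) gives $\deg^2P_1\phi=P_1\Omega\phi$.
Fix $W$, and let $c_j(\phi)$, $j \in \BB Z$, be the Fourier coefficients of
$\theta \mapsto e^{i\theta}(P_1\phi)(e^{i\theta}W)$.
Then $c_j\bigl((\Omega-j^2)\phi\bigr)=0$.
On wave packets $\Omega-j^2$ multiplies $\eta$ by $-4\lambda^2-j^2$, which is
invertible. So every $c_j$ vanishes on wave packets, and hence so does $P_1$.

By symmetry it remains to treat the holomorphic series, on both semigroups.
Put $k=-2l-1 \ge 1$. The binomial theorem and (\ref{t}) give
$$
(z_{11}+pz_{21}+qz_{12}+pqz_{22})^{2l}
= \sum_{m,n \ge -l} \binom{2l}{l+m} \tl(Z)\,p^{l+n}q^{l+m}
$$
for small $p$, $q$, with non-zero binomial coefficients.
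The left side is a constant multiple of $((g_1Zg_2)_{11})^{2l}$ for some
$g_1,g_2 \in G$. It is uniformly $O(|a|^{2l})$ on $G$, so Taylor coefficients
may be taken under the integral sign. Thus it suffices to consider
$\phi=z_{11}^{-k-1}$. It also suffices to evaluate at the points $gW$ with
$g \in G$ and $W=\diag(w_1,w_2) \in \Gamma^\mp$, because both sides are
holomorphic and these points include an open piece of the real form
$\HR\cdot W$ of $\HC$.

The mean of $\phi(gX)=(g_{11}a+g_{12}\bar b)^{-k-1}$ over $\beta$ is
$(g_{11}a)^{-k-1}$, since $|g_{12}b|<|g_{11}a|$. Also
$$
d\Bigl( a^{-k}\,\frac{dQ}Q \Bigr)
= -2ikw_1\,\frac{a^{-k-1}}Q \,du \wedge dv.
$$
We apply Stokes' theorem to $1 \le |a| \le r$. The outer circle contributes
$O(r^{-k})$, so
\begin{align*}
(P_1\phi)(gW) &= -\frac{g_{11}^{-k-1}}{\pi}
\int_{|a| \ge 1} \frac{a^{-k-1}}{Q} \,du\,dv \\
&= -\frac{g_{11}^{-k-1}}{kw_1} \cdot \frac1{2\pi i} \oint_{|a|=1} a^{-k}
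\Bigl( \frac1{a-w_1}+\frac1{a-w_2^{-1}}-\frac1a \Bigr) da.
\end{align*}
Now $\frac1{2\pi i}\oint a^{-k}(a-\alpha)^{-1}da$ is $-\alpha^{-k}$ for
$|\alpha|>1$ and $0$ for $|\alpha|<1$.
On $\Gamma^+$ we therefore get $0$, and on $\Gamma^-$ we get
$$
\frac{g_{11}^{-k-1}}{kw_1}\,(w_1^{-k}+w_2^k)
= \frac1k \bigl(1+N(gW)^k\bigr)\,\phi(gW).
$$
This is the formula for $\nu=-k$. The functions $N^k\tl$, for which $\nu=k$,
agree with $\tl$ on $G$, so the formula for them follows.
\qed

\section{The Cauchy-Fueter Integrals}

A function $f$ with values in the columns $\BB C^2$ is {\em left-regular} if
$\partial^+f=0$, where
$\partial^+=\bigl(\begin{smallmatrix} \partial_{22} & -\partial_{21} \\
-\partial_{12} & \partial_{11} \end{smallmatrix}\bigr)$.
On $H_R$ the quaternionic 3-form $Dx$ is $X\,dX$.
We say that a left-regular $f$ with $\deg f=\nu f$ belongs to a given series
if its entries are linear combinations of functions of that series.
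For the continuous series we mean a family of such $f$ with $\nu=2i\lambda$,
with coefficients smooth in $\lambda$ and entries of one parity, and we form
wave packets as before.

\begin{thm}  \label{fueter}
(a) For $W \in R\cdot\Gamma^\mp$ and any $f$ with entries in ${\cal S}(H_R)$,
the integral
$$
-\frac1{2\pi^2} \int_{H_R} \frac{(X-W)^{-1}}{N(X-W)} \cdot Dx \cdot f(X)
$$
converges absolutely and is continuous in $f$.
For left-regular $f$ and $W \in R\cdot\Gamma^-$, it equals $\sgn(\nu)f(W)$ on
the holomorphic series and $0$ on the other two series.
On $R\cdot\Gamma^+$ the two discrete series are interchanged.

(b) For left-regular $f$ and $W \in \HR^+$, the limit
$$
\lim_{\epsilon\to0^+} \frac1{2\pi^2} \int_{H_R} \biggl(
\frac{(X-W)^+}{(N(X-W)+i\epsilon)^2} - \frac{(X-W)^+}{(N(X-W)-i\epsilon)^2}
\biggr) \cdot Dx \cdot f(X)
$$
is $0$ on the discrete series components and $\lambda f(W)/\mu(\lambda)$ on the
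continuous series.
\end{thm}

These are the formulas of \cite[Theorems 49 and 97]{FL}.
In particular, (a) is the difference of the projections onto the parts of one
discrete series with $\nu>0$ and $\nu<0$.
The kernel in (b) grows along the cone $N(X-W)=0$, and we read the integral
as a tempered distribution, extended by continuity from compactly supported
functions. Reversing all products gives the results for right-regular functions.
\vskip5pt

\pf
Let $L=\deg-W^+\partial^+$, acting in the variable $W$.
The operator $L-1$ is a matrix of vector fields. Since $\partial^+N(W-X)=W-X$,
and the Euler field sends $N(W-X)$ to $W^+(W-X)+(W-X)^+W$, we have
$$
(L-1)\,N(W-X)=(W-X)^+W.
$$
By the chain rule, for real $\epsilon$,
\begin{equation}  \label{kernel}
(L+\epsilon\partial_\epsilon)\,\frac1{N(X-W)+i\epsilon}
= \frac{(X-W)^+X}{(N(X-W)+i\epsilon)^2}.
\end{equation}
Taking $X=0$ above gives $(L-1)N=N$. So if $f$ is left-regular and
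$\deg f=\nu f$, then
\begin{equation}  \label{Lf}
Lf=\nu f, \qquad L(N^{-\nu}f)=0.
\end{equation}

(a) On $G$ we have $(X-W)^+X=1-W^+X$, so the kernel is $O(1/\|X\|)$.
This gives convergence and continuity. By (\ref{kernel}) with $\epsilon=0$,
the integral is $LP_1f$. Now apply Theorem \ref{discrete} and (\ref{Lf}).

(b) By (\ref{kernel}), for compactly supported $f$ the expression under the
limit is $\frac12(L+\epsilon\partial_\epsilon)\Pl_1^\epsilon f$.
We differentiate (\ref{smoothing}), writing $M$ for $M_\psi$.
Derivatives in $g$ fall on $f$.
The only new terms produced by $\partial_s$ and $\epsilon\partial_\epsilon$ are
multiples of
$$
(y\partial_yp_y * M)(\cosh s) \qquad \text{and} \qquad
\sinh s \cdot (p_y' * M)(\cosh s).
$$
All the terms are continuous on ${\cal S}(G)$, which gives the required
extension. Let $y\to0$. The first displayed term tends to $0$, because
$y\partial_yp_y$ is the $L^1$-dilate of a fixed integrable function with
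integral zero. The second tends to $B_\psi'(s)$: for $s \ne 0$ because $M$ is
bounded and is ${\cal C}^1$ near $\cosh s$, and for $s=0$ because both vanish.
Hence the limit is $\frac12L\Pl_1f$, and we apply Theorem \ref{main} and
(\ref{Lf}).
\qed

\begin{thebibliography}{HC2}

\bibitem[Fa]{Fa} J.~Faraut,
{\em Distributions sph\'eriques sur les espaces hyperboliques},
J. Math. Pures Appl. {\bf 58} (1979), 369--444.

\bibitem[FL]{FL} I.~Frenkel, M.~Libine,
{\em Split quaternionic analysis and separation of the series for
$SL(2,\BB R)$ and $SL(2,\BB C)/SL(2,\BB R)$},
Adv. Math. {\bf 228} (2011), 678--763; arXiv:1009.2532.

\bibitem[FL2]{FL2} I.~Frenkel, M.~Libine,
{\em Quaternionic analysis and the Schr\"odinger model for the minimal
representation of $O(3,3)$},
Int. Math. Res. Not. (2012), 4904--4923; arXiv:1110.2106.

\bibitem[GG]{GG} I.~M.~Gelfand, S.~G.~Gindikin,
{\em Complex manifolds whose skeletons are semisimple real Lie groups, and
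analytic discrete series of representations},
Funct. Anal. Appl. {\bf 11} (1977), 258--265.

\bibitem[Gi]{Gi} S.~G.~Gindikin,
{\em An analytic separation of series of representations for $SL(2;\BB R)$},
Mosc. Math. J. {\bf 2} (2002), 635--645.

\bibitem[HC1]{HC1} Harish-Chandra,
{\em Plancherel formula for the $2\times2$ real unimodular group},
Proc. Nat. Acad. Sci. USA {\bf 38} (1952), 337--342.

\bibitem[HC2]{HC2} Harish-Chandra,
{\em Harmonic analysis on real reductive groups II. Wave-packets in the
Schwartz space}, Invent. Math. {\bf 36} (1976), 1--55.

\bibitem[KM]{KM} T.~Kobayashi, G.~Mano,
{\em The Schr\"odinger model for the minimal representation of the indefinite
orthogonal group $O(p,q)$}, Mem. Amer. Math. Soc. {\bf 213} (2011), no.~1000.

\bibitem[KO]{KO} K.~Koufany, B.~{\O}rsted,
{\em Function spaces on the Ol'shanski\u{\i} semigroup and the
Gel'fand-Gindikin program}, Ann. Inst. Fourier {\bf 46} (1996), 689--722.

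\bibitem[Mo]{Mo} V.~F.~Molchanov,
{\em Separation of series for hyperboloids},
Funct. Anal. Appl. {\bf 31} (1997), 176--182.

\bibitem[Ne]{Ne} Yu.~A.~Neretin,
{\em Projectors separating spectra for $L^2$ on pseudounitary groups $U(p,q)$},
arXiv:1703.08814.

\bibitem[SW]{SW} P.~J.~Sally, Jr., G.~Warner,
{\em The Fourier transform on semisimple Lie groups of real rank one},
Acta Math. {\bf 131} (1973), 1--26.

\bibitem[St]{St} R.~S.~Strichartz,
{\em Harmonic analysis on hyperboloids},
J. Funct. Anal. {\bf 12} (1973), 341--383.

\bibitem[Va]{Va} V.~S.~Varadarajan,
{\em An Introduction to Harmonic Analysis on Semisimple Lie Groups},
Cambridge University Press, 1989.

\end{thebibliography}

\end{document}
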